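\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[top=35truemm, bottom=35truemm, left=30truemm, right=30truemm]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Differences between Piatetski-Shapiro numbers]{Differences between Piatetski-Shapiro numbers: the exponent $7/4$ and a conjecture of Yoshida}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<\alpha<2$ and $\beta=1/(\alpha-1)$. Yoshida proved that the number of representations $d=\fl{n^\alpha}-\fl{m^\alpha}$ is asymptotic to $\beta\alpha^{-\beta}\zeta(\beta)d^{\beta-1}$ when $\alpha<(\sqrt{21}+4)/5\approx1.717$. Using a determinant argument, we extend this formula to all $\alpha<7/4$, with a power saving. For every $\alpha<2$, we show that it holds on average over $d=\fl{l^\alpha}$. This proves Yoshida's conjectured asymptotic formula for the number of solutions of $\fl{l^\alpha}+\fl{m^\alpha}=\fl{n^\alpha}$ with $l<x$. We also obtain the whole range $1<\alpha<2$ in the corresponding problem for arithmetic progressions of length at least three.
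\end{abstract}

\maketitle

\section{Introduction}
\subsection{The number of solutions of the equation $d=z-y$ in $\PS(\alpha)$}

Throughout the paper, $1<\alpha<2$ and $\beta=1/(\alpha-1)$. Write $\NN$ for the set of positive integers and $\PS(\alpha)=\{\fl{n^\alpha}:n\in\NN\}$ for the Piatetski-Shapiro sequence with exponent $\alpha$. We study
\[
\cN_\alpha(d)=\#\{(m,n)\in\NN^2:\fl{n^\alpha}-\fl{m^\alpha}=d\}\qquad(d\in\NN).
\]
Put $c_\alpha=\beta\alpha^{-\beta}\zeta(\beta)$, with $\zeta$ the Riemann zeta function. Yoshida \cite[Theorem~1.1]{Y1} proved that
\begin{equation}\label{eq:limit}
\lim_{d\to\infty}\frac{\cN_\alpha(d)}{d^{\beta-1}}=c_\alpha
\end{equation}
for $\alpha<(\sqrt{21}+4)/5\approx1.717$. The same range is quoted in the later paper \cite{Y2}, and we know of no subsequent extension.

To state our results, set
\[
\theta=\max\Bigl\{\beta-2,\ \frac{2(\beta-1)}{3},\ \frac4\alpha-2\Bigr\}.
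\]
Since $4/\alpha-2=2(\beta-1)/(\beta+1)$, we always have $0<\theta<\beta-1$, and $\theta=4/\alpha-2$ when $\alpha\ge3/2$.

\begin{theorem}\label{main1}
Let $1<\alpha\le7/4$. Then, for all integers $d\ge2$,
\[
\cN_\alpha(d)=c_\alpha d^{\beta-1}+O_\alpha\bigl(d^\theta+d^{\beta/4}(\log d)^4\bigr).
\]
In particular, \eqref{eq:limit} holds with a power saving for every $1<\alpha<7/4$.
\end{theorem}

The last assertion follows because $\beta/4<\beta-1$ is equivalent to $\alpha<7/4$. We expect \eqref{eq:limit} to hold for $7/4\le\alpha<2$ too, but we do not prove this. Our argument is limited by the pairs with $n-m$ of size about $d^{1/2}$.

\subsection{The equation $x+y=z$ in the whole range}

Yoshida applied \eqref{eq:limit} with $d=\fl{l^\alpha}$ to count solutions of $x+y=z$ in $\PS(\alpha)$, and conjectured that the resulting formula persists up to $\alpha=2$; see \cite[Corollary~1.2]{Y1} and the discussion after it. For this application an average version of \eqref{eq:limit} suffices, and we prove one without any restriction on $\alpha$.

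\begin{theorem}\label{main2}
Let $1<\alpha<2$ and $\epsilon>0$. Then, for all $x\ge2$,
\[
\sum_{1\le l<x}\bigl|\cN_\alpha(\fl{l^\alpha})-c_\alpha l^{\alpha(\beta-1)}\bigr|
\ll_{\alpha,\epsilon}x^{\alpha\theta+1+\epsilon}.
\]
\end{theorem}

Thus \eqref{eq:limit} holds along $d=\fl{l^\alpha}$ for a set of $l$ of density one. We also obtain the conjectured formula.

\begin{corollary}\label{cor}
For every $1<\alpha<2$,
\[
\lim_{x\to\infty}\frac{\#\{(l,m,n)\in\NN^3:l<x,\ \fl{l^\alpha}+\fl{m^\alpha}=\fl{n^\alpha}\}}{x^{\alpha(\beta-1)+1}}
=\frac{\beta\alpha^{-\beta}\zeta(\beta)}{\alpha(\beta-1)+1}.
\]
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor} assuming Theorem~\ref{main2}]
The numerator equals $\sum_{l<x}\cN_\alpha(\fl{l^\alpha})$. Apply Theorem~\ref{main2} with $\epsilon<\alpha(\beta-1-\theta)$, and sum the main terms.
\end{proof}

The constant in Corollary~\ref{cor} tends to infinity as $\alpha\to2$. At $\alpha=2$ the count has order $x(\log x)^2$, as noted in \cite{Y1}.

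\subsection{Related work on integer and rational points close to a curve}

The main term in \eqref{eq:limit} comes from small values of $r=n-m$. As in \cite{Y1}, the other solutions are bounded by counting integer points close to the curve $(m+r)^\alpha-m^\alpha=d$. Yoshida estimated this count by exponential sums. General bounds of a more geometric nature were given by Huxley and Sargos \cite{HS} and Trifonov \cite{Tr}, among others.

We use the determinant method of Bombieri and Pila \cite{BP}, which was adapted to points close to a curve by Huxley \cite{H07} and Heath-Brown \cite{HB}. Our form of it, Lemma~\ref{det}, is in the spirit of Fekete's argument with the transfinite diameter \cite{Fe}. We apply it to short arcs of parabolas. The length of arc that we can handle corresponds to the square-root threshold for small roots of quadratic congruences, due to Konyagin and Steger \cite{KS} and Coppersmith \cite{Co}. Coppersmith's method has been used to compute integer points close to real curves in \cite{SLZ}; see also \cite{BH}.

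Theorem~\ref{main2} reduces to counting rational points close to a curve. For a fixed curve, essentially optimal bounds are due to Huxley \cite{H94} and Vaughan and Velani \cite{VV}. We need such a bound with a main term that is uniform in the second derivative, so we include a proof (Lemma~\ref{rational}). It combines the lattices used by Elkies \cite{El} with integral inequalities of the kind introduced by Eskin, Margulis and Mozes \cite{EMM}.

\section{More general statements}
\subsection{Arithmetic progressions}

For an integer $k\ge2$, let $\cN_{\alpha,k}(d)$ count the pairs $(n,r)\in\NN^2$ such that
\[
\fl{(n+rj)^\alpha}=\fl{n^\alpha}+dj\qquad(j=0,1,\ldots,k-1).
\]
Then $\cN_{\alpha,2}(d)=\cN_\alpha(d)$. The following formula was proved in \cite[Theorem~2.1]{Y1} for $\alpha<(\sqrt{21}+4)/5$.

\begin{theorem}\label{main3}
Assume either that $k=2$ and $1<\alpha<7/4$, or that $k\ge3$ and $1<\alpha<2$. Then
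\[
\lim_{d\to\infty}\frac{\cN_{\alpha,k}(d)}{d^{\beta-1}}=\frac{c_\alpha}{k-1}.
\]
\end{theorem}

The case $k=2$ is contained in Theorem~\ref{main1}. The case $k\ge3$ needs only a short addition to the argument of \cite{Y1}, which is given in Section~\ref{sec:small}.

\medskip
\textbf{Notation.} We write $\{x\}=x-\fl{x}$, $\psi(x)=\{x\}-1/2$, and
\[
f_r(x)=(x+r)^\alpha-x^\alpha\qquad(r>0,\ x\ge0).
\]
The function $f_r$ is strictly increasing. Implicit constants may depend on $\alpha$, $k$ and $\epsilon$. When the hypotheses of a lemma contain $\ll$ or $\asymp$, the constant in its conclusion may depend on the constants in those hypotheses. We often use the identities $\alpha\beta=\beta+1$ and $\beta(2-\alpha)=\beta-1$.

\subsection{Reduction of Theorems~\ref{main1} and \ref{main2}}

Set $R=R(d)=d^{2/\alpha-1}$, so that
\begin{equation}\label{eq:R}
R^{\beta+1}=d^{\beta-1}\quad\text{and}\quad
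\sum_{r>R}d^{\beta-1}r^{-\beta}\ll R^2=d^{4/\alpha-2}.
\end{equation}
Define
\[
E(d)=\#\{(m,r)\in\NN^2:r>R(d),\ |f_r(m)-d|<1\}.
\]

\begin{proposition}\label{small}
Let $1<\alpha<2$. Then, for all $d\in\NN$,
\[
\cN_\alpha(d)=c_\alpha d^{\beta-1}+O\bigl(d^\theta+E(d)\bigr).
\]
\end{proposition}

\begin{proposition}\label{large}
Let $1<\alpha\le7/4$. Then, for all integers $d\ge2$,
\[
E(d)\ll d^{4/\alpha-2}+d^{\beta/4}(\log d)^4.
\]
\end{proposition}

\begin{proposition}\label{average}
Let $1<\alpha<2$ and $\epsilon>0$. Then, for all $x\ge2$,
\[
\sum_{1\le l<x}E(\fl{l^\alpha})\ll x^{5-2\alpha+\epsilon}.
\]
\end{proposition}

Propositions~\ref{small} and \ref{large} give Theorem~\ref{main1}. Propositions~\ref{small} and \ref{average} give Theorem~\ref{main2}, since $5-2\alpha\le\alpha\theta+1$ and
\[
\fl{l^\alpha}^{\beta-1}-l^{\alpha(\beta-1)}\ll l^{\alpha(\beta-2)}\le l^{\alpha\theta}.
\]
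We prove the three propositions in Sections~\ref{sec:small}, \ref{sec:large} and \ref{sec:average}, respectively.

\section{Proofs of Proposition~\ref{small} and Theorem~\ref{main3}}\label{sec:small}

We begin with some elementary estimates. Let $d\ge4$, $1\le r\le d^{1/\alpha}/2$, $|u|\le1$ and $x=f_r^{-1}(d+u)$. Then $x\ge r$, because $f_r(r)\le(1-2^{-\alpha})d\le d-1$. By the mean value theorem, there are $\xi_1,\xi_2\in(x,x+r)$ with
\[
d+u=\alpha r\xi_1^{\alpha-1}\quad\text{and}\quad f_r'(x)=\alpha(\alpha-1)r\xi_2^{\alpha-2}.
\]
Hence
\begin{equation}\label{eq:size}
x\asymp x+r\asymp(d/r)^\beta,\qquad 1/f_r'(x)\asymp d^{\beta-1}r^{-\beta}.
\end{equation}
Since $\xi_2=\xi_1(1+O(r/x))$, we have more precisely
\begin{equation}\label{eq:deriv}
(f_r^{-1})'(d+u)=\beta\alpha^{-\beta}d^{\beta-1}r^{-\beta}+O(d^{\beta-2}r^{-\beta}+r/d).
\end{equation}
In the same range of $r$, \eqref{eq:size} shows that
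\begin{equation}\label{eq:near}
|f_r(m)-d|<1\quad\Longrightarrow\quad |m-f_r^{-1}(d)|\ll d^{\beta-1}r^{-\beta}.
\end{equation}

The next lemma is classical. It follows from the second derivative test \cite[Theorem~2.2]{GK} and the inequalities of Koksma and Erd\H{o}s--Tur\'an, with frequencies up to $\lambda^{-1/3}$.

\begin{lemma}[van der Corput]\label{vdC}
Let $0<\lambda\le1$, and let $F$ be a real $C^2$ function with $|F''|\asymp\lambda$ on an interval $I$ of length $|I|$. Then
\[
\sum_{m\in I\cap\ZZ}\psi(F(m))\ll|I|\lambda^{1/3}+\lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{small}]
We may assume that $d$ is large, so that $R\le d^{1/\alpha}/2$. For $m,r\in\NN$, put $u=f_r(m)-d$. The integer
\[
j=\fl{(m+r)^\alpha}-\fl{m^\alpha}-d=u-\psi((m+r)^\alpha)+\psi(m^\alpha)
\]
satisfies $|j-u|<1$. Thus $j=0$ forces $|u|<1$, and the pairs with $r>R$ contribute at most $E(d)$ to $\cN_\alpha(d)$.

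Fix $r\le R$, and let $n_r$ be the number of $m$ with $j=0$. The indicator of $j=0$ equals $1-j$ when $0\le u<1$, and $1+j$ when $-1<u<0$. By \eqref{eq:size}, each of these two conditions defines an interval of $m$ of length $O(d^{\beta-1}r^{-\beta})$, on which $m^\alpha$ and $(m+r)^\alpha$ have second derivatives $\asymp(d/r)^{1-\beta}$. Lemma~\ref{vdC} gives
\[
n_r=\sum_{m\in\NN}\max\{0,1-|f_r(m)-d|\}
+O\bigl(d^{2(\beta-1)/3}r^{-(2\beta+1)/3}+(d/r)^{(\beta-1)/2}\bigr).
\]
The summand is unimodal and at most $1$. Therefore the sum equals
\[
\int_{-1}^1(1-|u|)(f_r^{-1})'(d+u)\,du+O(1)
=\beta\alpha^{-\beta}d^{\beta-1}r^{-\beta}+O(d^{\beta-2}r^{-\beta}+1),
\]
by \eqref{eq:deriv}.

Now sum over $r\le R$. By \eqref{eq:R}, the main terms give $c_\alpha d^{\beta-1}+O(R^2)$. The series $\sum r^{-\beta}$ and $\sum r^{-(2\beta+1)/3}$ converge. Finally, $\sum_{r\le R}(d/r)^{(\beta-1)/2}$ is $O(R^2)$ if $\beta<3$, and $O(d^{(\beta-1)/2}\log d)$ if $\beta\ge3$. All the errors are thus $O(d^\theta)$.
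\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3} for $k\ge3$]
We use two results of \cite{Y1}, both valid for $1<\alpha<2$. The first \cite[Proposition~2.2]{Y1} is
\[
\liminf_{d\to\infty}\frac{\cN_{\alpha,k}(d)}{d^{\beta-1}}\ge\frac{c_\alpha}{k-1}.
\]
The second \cite[Lemma~3.1]{Y1} says that, for fixed $r\in\NN$, $s\in\ZZ$ and a convex set $\cC\subset[0,1)\times[s,s+1)$,
\begin{equation}\label{eq:equi}
\lim_{d\to\infty}\frac{\#\{n\in\NN:(\{n^\alpha\},r\alpha n^{\alpha-1}-d)\in\cC\}}{d^{\beta-1}}
=\frac{\beta}{(r\alpha)^\beta}\operatorname{area}(\cC).
\end{equation}

Let $d$ be large and let $(n,r)$ be counted by $\cN_{\alpha,k}(d)$. As $k\ge3$,
\[
r^2(n+2r)^{\alpha-2}\ll(n+2r)^\alpha-2(n+r)^\alpha+n^\alpha<2.
\]
If $n\le r$, this bounds $r$, $n$ and hence $d$. So $n>r$. Since $\alpha rn^{\alpha-1}<d+1$, we get $r^2\ll n^{2-\alpha}\ll(d/r)^{\beta-1}$, that is, $r\ll R$. By \eqref{eq:near}, for any $r_0\in\NN$ the number of pairs with $r>r_0$ is therefore $O(d^{\beta-1}r_0^{1-\beta}+R)$. Note that $R=o(d^{\beta-1})$.

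Fix $r\le r_0$ and $\epsilon>0$. For large $d$, Taylor's theorem applied to $(n+(k-1)r)^\alpha$ places $(\{n^\alpha\},r\alpha n^{\alpha-1}-d)$ in the parallelogram
\[
0\le y_0<1,\qquad-\epsilon\le y_0+(k-1)y_1<1,
\]
whose area is $(1+\epsilon)/(k-1)$. Cut it along the lines $y_1\in\ZZ$, apply \eqref{eq:equi}, sum over $r\le r_0$, and let $\epsilon\to0$. This gives
\[
\limsup_{d\to\infty}\frac{\cN_{\alpha,k}(d)}{d^{\beta-1}}\le\frac{c_\alpha}{k-1}+O(r_0^{1-\beta}).
\]
The result follows as $r_0\to\infty$.
\end{proof}

\section{Determinants and preliminary lemmas}\label{sec:det}

The aim of this section is Lemma~\ref{curve}, a bound for integer points close to a curve. Let $w\in\{1,2\}$. For an integer $e\ge0$, let $V_e\subset\RR[x,y]$ be the span of the monomials $x^iy^j$ with $i+wj\le e$, and put $V_{-1}=\{0\}$.

\begin{lemma}\label{det}
Let $S\subset\ZZ^2$ be finite and $T\ge2$. Suppose that, for every $e\ge0$, there is a set $\cB_e\subset V_e$ spanning $V_e/V_{e-1}$ such that each $P\in\cB_e$ has the following properties:
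\begin{enumerate}
\item $P$ takes integer values on $S$;
\item some $\tilde P\in P+V_{e-1}$ satisfies $|\tilde P|\le2^{-e}T$ on $S$.
\end{enumerate}
Then $\#S\ll(\log T)^2$.
\end{lemma}
\begin{proof}
Let $n=\#S\ge1$, and let $W_e\subset\RR^S$ consist of the restrictions to $S$ of the elements of $V_e$. For large $e$ we have $W_e=\RR^S$. Extending bases one degree at a time, choose $P_j\in\cB_{e_j}$ for $1\le j\le n$, with $e_1\le\cdots\le e_n$, so that for every $e$ the $P_j$ with $e_j\le e$ restrict to a basis of $W_e$. Then $\det(P_j(v))_{j\le n,\,v\in S}$ is a non-zero integer.

On $S$, the difference $\tilde P_j-P_j$ is a linear combination of $P_1,\ldots,P_{j-1}$. Replacing every $P_j$ by $\tilde P_j$ therefore leaves the determinant unchanged, and so
\[
1\le n!\,T^n2^{-(e_1+\cdots+e_n)}.
\]
Since $j\le\dim V_{e_j}\le(e_j+1)^2$, we have $e_1+\cdots+e_n\ge\frac23n^{3/2}-n$. It follows that $\frac23\sqrt n\le\log_2(2nT)$, which proves the lemma.
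\end{proof}

The polynomials will be built from short lattice vectors. For $\xi\in\RR$ and $Q,\eta>0$, define
\[
\Lambda(\xi;Q,\eta)=\#\{(p,q)\in\ZZ^2:|q|\le Q,\ |q\xi-p|\le\eta\}.
\]

\begin{lemma}\label{lattice}
There are linearly independent vectors $(p_1,q_1),(p_2,q_2)\in\ZZ^2$ and $k_1,k_2\in\NN$ such that $k_1k_2\ll\Lambda(\xi;Q,\eta)$ and
\[
\eta|q_i|+Q|q_i\xi-p_i|\le k_i/4\qquad(i=1,2).
\]
\end{lemma}
\begin{proof}
Let $s_1\le s_2$ be the successive minima of $\ZZ^2$ for the norm $\eta|q|+Q|q\xi-p|$, attained at independent vectors $v_i=(p_i,q_i)$. The unit ball has area $2/(\eta Q)$, so Minkowski's second theorem gives $s_1s_2\le2\eta Q$. The vectors $av_1+bv_2$ with integers $|a|\le s_2/4$ and $|b|\le s_1/4$ thus have norm at most $\eta Q$, and are counted by $\Lambda(\xi;Q,\eta)$. Hence $(1+s_1)(1+s_2)\ll\Lambda(\xi;Q,\eta)$. Take $k_i=\lceil4s_i\rceil$.
\end{proof}

\begin{lemma}\label{parabola}
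Let $\phi(x)=\lambda x^2+\mu x+\nu$ be a real polynomial with $\lambda\ne0$. For $H\ge1$ and $\delta>0$, put
\[
S=\{(x,y)\in\ZZ^2:|x|\le H,\ |y-\phi(x)|\le\delta\}.
\]
\begin{enumerate}
\item We have $\#S\ll\Lambda(\lambda;H^2,\delta)(\log2H)^2$.
\item If $Q\ge\max\{1,(\delta/|\lambda|)^{1/2}\}$ and $\eta\ge|\lambda|H^2+\delta$, then
\[
\#S\ll\Lambda(\mu;Q,\eta)(\log2H)^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $w=2$, and apply Lemma~\ref{lattice} with $(\xi,Q,\eta)=(\lambda,H^2,\delta)$. Split $S$ into $k_1k_2$ classes according to the residues $b_i$ of $q_iy-p_ix^2$ modulo $k_i$, for $i=1,2$. On a fixed class, the polynomials
\[
L_i=(q_iy-p_ix^2-b_i)/k_i
\]
take integer values. Modulo $V_1$, they span the same space as $x^2$ and $y$. Hence
\[
\cB_e=\{x^sL_1^{a_1}L_2^{a_2}:s\in\{0,1\},\ a_1,a_2\ge0,\ s+2a_1+2a_2=e\}
\]
spans $V_e/V_{e-1}$. Moreover,
\[
\tilde L_i=\frac{q_i(y-\phi(x))+(q_i\lambda-p_i)x^2}{k_i}
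\]
lies in $L_i+V_1$ and satisfies $|\tilde L_i|\le1/4$ on $S$. So $x^s\tilde L_1^{a_1}\tilde L_2^{a_2}$ is congruent to $x^sL_1^{a_1}L_2^{a_2}$ modulo $V_{e-1}$, and its absolute value on $S$ is at most $2^{-e}\cdot2H$. By Lemma~\ref{det}, each class has $O((\log2H)^2)$ elements.

(2) Take $w=1$, and apply Lemma~\ref{lattice} with $\xi=\mu$. This time split $S$ according to the residues $b_i$ of $q_iy-p_ix$ modulo $k_i$. On a fixed class, $L_i=(q_iy-p_ix-b_i)/k_i$ takes integer values, and $\cB_e=\{L_1^aL_2^{e-a}:0\le a\le e\}$ spans $V_e/V_{e-1}$. Put
\[
z=y-\mu x-\nu,\qquad Z=x^2-\frac z\lambda=\frac{\phi(x)-y}{\lambda}.
\]
On $S$ we have $|z|\le\eta$ and $|Z|\le Q^2$. Modulo constants, $L_i$ equals $A_iz+B_ix$, where $A_i=q_i/k_i$ and $B_i=(q_i\mu-p_i)/k_i$. Since $|A_i|\eta+|B_i|Q\le1/4$, we can write
\[
(A_1z+B_1x)^a(A_2z+B_2x)^{e-a}=\sum_{j=0}^e\gamma_jz^{e-j}x^j,
\qquad\sum_{j=0}^e|\gamma_j|\eta^{e-j}Q^j\le4^{-e}.
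\]
In this expansion, replace $x^j$ by $Z^ix^s$, where $j=2i+s$ and $s\in\{0,1\}$. As $Z\in x^2+V_1$, the resulting polynomial lies in $L_1^aL_2^{e-a}+V_{e-1}$. As $|Z^ix^s|\le HQ^j$ on $S$, its absolute value there is at most $4^{-e}H$. Lemma~\ref{det} again bounds the size of each class by $O((\log2H)^2)$.
\end{proof}

We shall sum these bounds over many arcs by means of the next lemma.

\begin{lemma}\label{spacing}
Let $K,Q\ge1$ and $\sigma,\eta>0$ satisfy $Q\eta\ll1$ and $Q\sigma\ll\eta\ll K\sigma$. Let $\xi_j$ be real numbers in an interval of length $O(K\sigma)$, with $|\xi_i-\xi_j|\gg\sigma$ for $i\ne j$. Then
\[
\sum_j\Lambda(\xi_j;Q,\eta)\ll K\log2Q.
\]
\end{lemma}
\begin{proof}
There are $O(K)$ indices $j$, and $\eta\ll1$. So $q=0$ contributes $O(K)$. For $1\le|q|\le Q$, only $O(|q|K\sigma+1)$ integers $p$ can occur. For each of them, the number of $j$ with $|q\xi_j-p|\le\eta$ is $\ll1+\eta/(|q|\sigma)\ll\eta/(|q|\sigma)$. These terms contribute
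\[
\ll\sum_{1\le q\le Q}\Bigl(K\eta+\frac{\eta}{q\sigma}\Bigr)\ll K\log2Q.\qedhere
\]
\end{proof}

\begin{lemma}\label{curve}
Let $N\in\NN$, $1\le K\le N$ and $Y,\delta>0$. Let $F$ be a real $C^3$ function on $[N,2N]$, and assume that
\begin{equation}\label{eq:hyp}
|F''|\asymp Y/N^2,\qquad|F'''|\ll Y/N^3,\qquad Y/K^3\ll\delta.
\end{equation}
Assume also one of the following:
\begin{itemize}
\item[(a)] $|F'''|\asymp Y/N^3$, \ $\delta\ll Y/N^2$, \ and \ $\delta N^2\ll K^2$;
\item[(b)] $Y/N^2\ll\delta\ll Y/K^2$, \ $N\ll K^2$, \ and \ $\delta YN^2\ll K^4$.
\end{itemize}
Then
\[
\#\{(x,y)\in\ZZ^2:N\le x\le2N,\ |y-F(x)|\le\delta\}\ll K(\log2N)^3.
\]
\end{lemma}
\begin{proof}
Put $H=\lceil N/K\rceil\asymp N/K$ and $x_j=N+jH$ for integers $0\le j\le N/H$. Let
\[
\phi_j(x)=\lambda_jx^2+\mu_jx+F(x_j),\qquad\lambda_j=F''(x_j)/2,\quad\mu_j=F'(x_j).
\]
Every point to be counted has $0\le x-x_j<H$ for some $j$. By Taylor's theorem and \eqref{eq:hyp}, it satisfies $|y-\phi_j(x-x_j)|\le C\delta$ for a suitable constant $C$. We apply Lemma~\ref{parabola} to each $\phi_j$, with $C\delta$ in place of $\delta$.

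In case (a), use part (1), and set
\[
\xi_j=\lambda_j,\qquad Q=H^2,\qquad\eta=C\delta,\qquad\sigma=\frac{Y}{N^2K}.
\]
Then $Q\eta\asymp\delta N^2/K^2\ll1$ and $Q\sigma\asymp Y/K^3\ll\eta\ll Y/N^2=K\sigma$.

In case (b), use part (2), with
\[
\xi_j=\mu_j,\qquad Q=C'N(\delta/Y)^{1/2},\qquad\eta=\frac{C'Y}{K^2},\qquad\sigma=\frac{Y}{NK}.
\]
Its hypotheses hold if the constant $C'$ is large enough. Here
\[
Q\eta\asymp\frac{N(\delta Y)^{1/2}}{K^2}\ll1,\qquad
Q\sigma\asymp\frac{(\delta Y)^{1/2}}{K}\ll\eta\ll\frac YN=K\sigma.
\]

In both cases $1\le Q\ll N^2$, and the mean value theorem gives $|\xi_i-\xi_j|\asymp|i-j|\sigma$. By Lemma~\ref{spacing}, the number of points is
\[
\ll(\log2H)^2\sum_j\Lambda(\xi_j;Q,\eta)\ll K(\log2N)^3.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{large}}\label{sec:large}

The derivatives that we need were computed by Yoshida.

\begin{lemma}[{\cite[Lemmas~5.4 and 5.5]{Y1}}]\label{derivatives}
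Let $d\in\NN$, and regard $y=f_r^{-1}(d)$ as a function of the real variable $r\in(0,d^{1/\alpha})$. Then $y''>0$. For $0<r\le d^{1/\alpha}/2$,
\[
y''\asymp d^\beta r^{-\beta-2}\quad\text{and}\quad-y'''\asymp d^\beta r^{-\beta-3}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{large}]
We may assume that $d$ is large. Put $D=d^{1/\alpha}$.

\textbf{Step 1.} We start with trivial bounds. By \eqref{eq:R} and \eqref{eq:near}, for $1\le X\le D/2$ the number of pairs $(m,r)$ counted by $E(d)$ with $r\le X$ is
\begin{equation}\label{eq:trivial}
\ll\sum_{R<r\le X}(d^{\beta-1}r^{-\beta}+1)\ll d^{4/\alpha-2}+X.
\end{equation}
If $r>D/4$, then $\alpha rm^{\alpha-1}<d+1$ gives $m\ll D$. Moreover, $n=m+r$ satisfies
\begin{equation}\label{eq:end}
|n-(m^\alpha+d)^{1/\alpha}|\le2D/d.
\end{equation}
In particular there are $O(D)$ such pairs, and $E(d)\ll d^{4/\alpha-2}+d^{1/\alpha}$. This proves the proposition when $\alpha\le3/2$.

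From now on, let $3/2<\alpha\le7/4$, so that $4/3\le\beta<2$.

\textbf{Step 2.} We count the pairs with $r\le D/4$. Set $K=d^{\beta/4}$. Then
\begin{equation}\label{eq:K}
D\le d^{2/3}\le K^2\le d\le K^3.
\end{equation}
By \eqref{eq:trivial}, the pairs with $r\le2K$ contribute $O(d^{4/\alpha-2}+K)$. The remaining $r$ lie in $O(\log d)$ intervals $[N,2N]$, where $N$ is a power of two and $K\le N\le D/4$.

On such an interval, put $F(r)=f_r^{-1}(d)$ and $Y=(d/N)^\beta$. By \eqref{eq:near}, our pairs satisfy $|m-F(r)|\le\delta$ for some $\delta\asymp Y/d$. Lemma~\ref{derivatives} and \eqref{eq:K} give \eqref{eq:hyp}, as well as $|F'''|\asymp Y/N^3$.

If $N\le d^{1/2}$, then $\delta\ll Y/N^2$ and
\[
\delta N^2/K^2\asymp(N/d^{1/2})^{2-\beta}\le1,
\]
so condition (a) of Lemma~\ref{curve} holds. If $N>d^{1/2}$, then $Y/N^2\ll\delta\ll Y/K^2$ and $N\le K^2$ by \eqref{eq:K}, while
\[
\delta YN^2/K^4\asymp(d/N^2)^{\beta-1}\le1.
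\]
So condition (b) holds. In either case the interval contributes $O(K(\log d)^3)$. The total for this step is $O(d^{4/\alpha-2}+d^{\beta/4}(\log d)^4)$.

\textbf{Step 3.} We count the pairs with $r>D/4$. Split the range of $m$ into intervals $[N,2N]$, where $N$ is a power of two and $1\le N\ll D$. In view of \eqref{eq:end}, we now apply Lemma~\ref{curve} with
\[
F(x)=(x^\alpha+d)^{1/\alpha},\qquad Y=\frac{N^\alpha D}{d},\qquad
\delta=\frac{2D}{d}=\frac{2Y}{N^\alpha},\qquad K=N^{\alpha\beta/4}.
\]
From $F''(x)=(\alpha-1)dx^{\alpha-2}(x^\alpha+d)^{1/\alpha-2}$ we get $F''\asymp Y/N^2$ and $|F'''|\ll Y/N^3$. Since $4/3\le\beta<2$ and $\alpha\beta=\beta+1$,
\[
1\le K\le N\le K^2\le N^\alpha\le K^3.
\]
This verifies \eqref{eq:hyp} and the first two requirements in (b). For the third, note that $Y=N(N/D)^{\alpha-1}\ll N$. Thus
\[
\delta YN^2\ll N^{4-\alpha}\le N^{\alpha\beta}=K^4,
\]
because $\alpha+\alpha\beta=\alpha^2/(\alpha-1)\ge4$. The interval therefore contributes $O(N^{\alpha\beta/4}(\log d)^3)$. Summing over $N\ll D$ gives $O(d^{\beta/4}(\log d)^3)$, and the proposition follows.
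\end{proof}

\section{Proof of Proposition~\ref{average}}\label{sec:average}

We first prove the required form of Huxley's bound \cite{H94}.

\begin{lemma}\label{rational}
Let $I$ be a closed interval of length $1$, let $\lambda\ge1$, and let $g$ be a real $C^2$ function with $|g''|\asymp\lambda$ on $I$. Then, for $Q\ge1$ and $\delta,\epsilon>0$,
\[
\#\{(q,a,b)\in\ZZ^3:1\le q\le Q,\ a/q\in I,\ |b-qg(a/q)|\le\delta\}
\ll\delta Q^2+\lambda^2Q^{1+\epsilon}.
\]
\end{lemma}
\begin{proof}
The bound is trivial for $\delta\ge1$, and the case $\delta<1/Q$ follows from the case $\delta=1/Q$. So assume $1/Q\le\delta\le1$, and also $\epsilon<1/3$. Below, $|\cdot|$ denotes the Euclidean norm on $\RR^3$.

\textbf{Step 1.} We introduce a family of lattices. For $t\in I$ and $v=(q,a,b)$, put
\begin{gather*}
X_0=\lambda^{1/3}q,\qquad X_1=\lambda^{1/3}(a-tq),\\
X_2=\lambda^{-2/3}\bigl(b-g(t)q-g'(t)(a-tq)\bigr).
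\end{gather*}
For $0<h\le1$, define the matrix $G=G(t,h)$ by $Gv=(hX_0,X_1,X_2/h)$. It is triangular with determinant $1$. Let $G^*$ be its inverse transpose, and set
\[
\omega_1(t,h)=\max_{v\in\ZZ^3\setminus\{0\}}|Gv|^{-1},\qquad
\omega_2(t,h)=\max_{v\in\ZZ^3\setminus\{0\}}|G^*v|^{-1}.
\]
Since both matrices are triangular, their diagonal entries show that
\begin{equation}\label{eq:initial}
\omega_1(t,1)\le\lambda^{2/3},\qquad\omega_2(t,1)\le\lambda^{1/3}.
\end{equation}
The identity $Gv\times Gv'=G^*(v\times v')$, and the same identity with $G$ and $G^*$ interchanged, give
\begin{equation}\label{eq:cross}
|Gv||Gv'|\ge1/\omega_2,\qquad|G^*v||G^*v'|\ge1/\omega_1
\end{equation}
for linearly independent $v,v'\in\ZZ^3$.

\textbf{Step 2.} We follow a single non-zero vector $v$ as $t$ varies. With $\kappa=g''/\lambda$, differentiation in $t$ gives $X_0'=0$, $X_1'=-X_0$ and $X_2'=-\kappa X_1$. Consequently $G^*v=(Y_0/h,Y_1,hY_2)$, where $Y_2'=0$, $Y_1'=\kappa Y_2$ and $Y_0'=Y_1$. Up to the order of the coordinates, both $Gv$ and $G^*v$ thus have the form
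\[
u(t,h)=(hu_0,u_1(t),u_2(t)/h),\qquad u_1'=p_1u_0,\quad u_2'=p_2u_1,
\]
where $u_0$ is constant and the $p_i$ are continuous functions with $|p_i|\asymp1$.

Let $J\subset I$ be a closed interval of length $h$, let $s\in J$, and let $B\ge2$ be an integer. Integrating the two differential equations, we obtain
\begin{equation}\label{eq:stable}
|u(t,h)|\asymp|u(s,h)|,\qquad|u(t,h/B)|\gg|u(s,h)|/B\qquad(t\in J).
\end{equation}
Here and until $B$ is chosen, constants do not depend on $B$. We claim that
\begin{equation}\label{eq:single}
\int_J\frac{dt}{|u(t,h/B)|}\ll\frac{h\log B}{|u(s,h)|}.
\end{equation}
By homogeneity, assume $|u(s,h)|=1$. By \eqref{eq:stable}, there is a constant $c>0$ such that $\max\{h|u_0|,|u_1|,|u_2|/h\}\ge c$ on $J$. If $h|u_0|<c$, then $|u(t,h/B)|\ge c$ on $J$, and the claim follows. Otherwise $u_1$ is monotone with $|u_1'|\gg1/h$. Taking $t_0\in J$ to minimize $|u_1|$, we get
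\[
|u(t,h/B)|\gg\max\{1/B,\ |t-t_0|/h\},
\]
which again gives \eqref{eq:single}.

\textbf{Step 3.} We bound the averages of $\omega_1$ and $\omega_2$. Let $v$ attain the maximum defining $\omega_1(s,h)$; it is a primitive vector. Any $v'\in\ZZ^3\setminus\ZZ v$ satisfies $|G(s,h)v'|^2\ge1/\omega_2(s,h)$ by \eqref{eq:cross}. Hence \eqref{eq:stable} gives, for $t\in J$,
\[
\omega_1(t,h/B)\ll|G(t,h/B)v|^{-1}+B\omega_2(s,h)^{1/2}.
\]
The same argument applies with the roles of $G$ and $G^*$ exchanged. Put $\Omega=\omega_1+\omega_2+B^2$, so that $B\omega_i^{1/2}\le\Omega$. By \eqref{eq:single},
\[
\int_J\Omega(t,h/B)\,dt\le C(\log B)\,h\,\Omega(s,h)
\]
with a constant $C$ independent of $B$.

Suppose that $h=B^{-j}$ for an integer $j\ge0$. Averaging over $s\in J$ and summing over a partition of $I$, we find
\[
\int_I\Omega(t,h/B)\,dt\le C\log B\int_I\Omega(t,h)\,dt.
\]
Now fix $B$ so large that $C\log B\le B^\epsilon$. Iteration and \eqref{eq:initial} yield
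\begin{equation}\label{eq:mean}
\int_I\bigl(\omega_1(t,h)+\omega_2(t,h)\bigr)\,dt\ll A,\qquad\text{where }A=\lambda^{2/3}h^{-\epsilon}\ge1.
\end{equation}

\textbf{Step 4.} Choose $h=B^{-j}\asymp(\delta/(\lambda Q))^{1/2}$, and put $\rho=\lambda^{1/3}Qh$. Let $v=(q,a,b)$ be one of the triples to be counted. If $t\in I$ and $|t-a/q|\le h$, then Taylor's theorem gives $X_2\ll\lambda^{-2/3}(\delta+\lambda Qh^2)$, and so $|G(t,h)v|\ll\rho$. These $t$ form a set of measure at least $h$.

On the other hand, fix $t$, and let $s_1\le s_2\le s_3$ be the successive minima of $G\ZZ^3$. The number of non-zero lattice vectors of length $O(\rho)$ is $\ll\prod_i(1+\rho/s_i)$, and it is zero unless $\rho\gg s_1$. We have $s_1=1/\omega_1$, $s_1s_2\ge1/\omega_2$ and $s_1s_2s_3\ge1$. So this number is $O(\rho\omega_1+\rho^2\omega_2+\rho^3)$.

Integrating over $I$ and using \eqref{eq:mean}, we bound the number of triples by
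\[
\ll h^{-1}(\rho A+\rho^2A+\rho^3)\ll h^{-1}(\rho A^2+\rho^3)
=\lambda^{5/3}Qh^{-2\epsilon}+\lambda Q^3h^2.
\]
Since $h^{-2}\ll\lambda Q^2$, this is $O(\lambda^2Q^{1+2\epsilon}+\delta Q^2)$. Replacing $\epsilon$ by $\epsilon/2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{average}]
Let $l<x$ and $d=\fl{l^\alpha}$, and let $(m,r)$ be counted by $E(d)$. From $\alpha rm^{\alpha-1}<d+1$ and $r>d^{2/\alpha-1}$ we get $m\ll d^{2/\alpha}\le l^2$. Also, $n=m+r$ satisfies
\begin{equation}\label{eq:fermat}
|n^\alpha-m^\alpha-l^\alpha|<2.
\end{equation}
This inequality is symmetric in $l$ and $m$. After exchanging them if necessary, it suffices to count the solutions of \eqref{eq:fermat} in $\NN^3$ with
\[
l<x\quad\text{and}\quad l\le m\ll xl.
\]
Those with $l$ bounded number $O(x)$. Divide the others into $O((\log2x)^2)$ blocks $L\le l<2L$, $M\le m<2M$. Here $L$ and $M$ are powers of two, $L$ exceeds a large constant, $L<x$, and $L\le M\ll xL$.

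Consider a solution in such a block, and now write $r=n-m$ for this solution. Then $1\le r\ll m$. Put $\tau=(M/L)^{\alpha-1}\ge1$. The mean value theorem and \eqref{eq:fermat} give
\[
r\asymp L^\alpha M^{1-\alpha}=L/\tau\quad\text{and}\quad\alpha rl^{\alpha-1}<l^\alpha+2.
\]
As $L$ is large, it follows that $l/r\asymp\tau$ and $l/r\ge(\alpha+1)/2$.

For $t>1$, define $g(t)=f_1^{-1}(t^\alpha)$. By homogeneity, $f_r(rg(l/r))=l^\alpha$. On $[m/2,2m]$ we have $f_r'\asymp L^\alpha/M$. Since $|f_r(m)-l^\alpha|<2$ and $L$ is large, $rg(l/r)$ lies in this interval, and
\[
|m-rg(l/r)|\ll M/L^\alpha.
\]
Next, $g(t)=ty(1/t)$, where $y$ is the function in Lemma~\ref{derivatives} with $d=1$. Thus $g''(t)=t^{-3}y''(1/t)$ is positive for $t>1$, and $g''(t)\asymp t^{\beta-1}$ for $t\ge2$. By continuity, the latter estimate holds for all $t\ge(\alpha+1)/2$.

Cover the range of $l/r$ by $O(\tau)$ unit intervals in $[(\alpha+1)/2,\infty)$ on which $t\asymp\tau$. On each of them, apply Lemma~\ref{rational} to $(q,a,b)=(r,l,m)$, with
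\[
\lambda=\tau^{\beta-1}=(M/L)^{2-\alpha},\qquad Q\asymp L/\tau,\qquad\delta\asymp M/L^\alpha.
\]
We can take $Q\ge1$ whenever the block contains a solution. The number of solutions in the block is therefore
\[
\ll\tau(\delta Q^2+\lambda^2Q^{1+\epsilon})
\ll LM^{2-\alpha}+L^{1+\epsilon}(M/L)^{4-2\alpha}
\ll x^{5-2\alpha+\epsilon}.
\]
Summing over the blocks and adjusting $\epsilon$ proves the proposition.
\end{proof}

\end{document}
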